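\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Decomposable branching processes having a prescribed distribution of the total progeny}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which distributions occur as the total progeny of a Galton--Watson process with finitely many types and bounded offspring numbers. Their generating functions are known to be algebraic and to have dyadic singular exponents. We find a second restriction: the real branch met after passing the dominant singularity has to stay above the function itself. In the aperiodic case the two restrictions characterize the total progenies of strongly critical decomposable processes. For processes of arbitrary structure the aperiodic problem is solved except for one tangential configuration.

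In terms of simply generated trees with finitely many colours, the results are a counterpart, for real weights, of the Berstel--Soittola theorem on positive rational series.
\end{abstract}

\section{Introduction}

Let $\mathbf{Z}(n)=(Z_1(n),\dots,Z_N(n))$, $n=0,1,\dots$, be a Galton--Watson process with $N$ types of particles and bounded offspring numbers, started by one particle of type 1. Denote by $W$ the total number of particles that ever live in the process. Our purpose is to find the distributions that $W$ can have.

The direct problem is well studied. For indecomposable critical processes $\mathbf{P}(W=n)$ is of order $n^{-3/2}$, up to periodicity (see \cite{Dr97}, \cite{La93}, \cite{Wo97}). In decomposable critical processes the exponents $2^{-k}$ appear. They govern the survival probability \cite{FN76}, \cite{FN78}, \cite{Og75}, the probability of extinction at a given moment \cite{VD15}, and the total progeny, whose behavior is one of the main tools of \cite{VD15}. Banderier and Drmota \cite{BD15} proved that, whatever the structure of the process, the generating function of $W$ has only dyadic exponents at its radius of convergence.

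The inverse problem is less understood. If a particle has at most one child, then $W$ has a phase-type distribution and a rational generating function. Here the answer is given by the theorems of Berstel \cite{Be71} and Soittola \cite{So76} (see also O'Cinneide \cite{OC90}): every rational distribution with a single pole of minimal modulus occurs. The question of an algebraic counterpart of this result is raised in \cite{BM06} and \cite{BD15}. As far as we know, dyadic exponents have been the only analytic obstruction available in the aperiodic case, and no analytic sufficient condition has been found. This paper supplies the missing obstruction and proves sufficiency.

If $h^{(i)}$ is the offspring generating function of type $i$, then the functions $y_i(z)=\mathbf{E}_i[z^W;W<\infty]$ satisfy $y_i=zh^{(i)}(y_1,\dots,y_N)$. More generally, call
\begin{equation}
y_i=zP_i(z,y_1,\dots,y_N),\qquad i=1,\dots,N,  \label{System}
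\end{equation}
a \emph{positive system} if the $P_i$ are polynomials with nonnegative real coefficients. It has a unique solution $\mathbf{y}$ in formal power series. Let $\mathcal{P}$ be the set of all series that belong to $\mathbb{R}_+[z,\mathbf{y}]$ for some positive system. These are the $\mathbb{R}_+$-algebraic series, and (\ref{System}) is their Greibach normal form \cite{SS78}. A series $f$ with $f(0)=0$ and $f(1)=1$ is the generating function of a total progeny if and only if $f\in\mathcal{P}$ (see Section 2).

We assume that all types are accessible from type 1, and we divide them into classes of mutually accessible types. A class is \emph{cyclic} if its particles can have descendants in the same class. The process is \emph{strongly critical} if $W<\infty$ a.s.\ and the mean matrix of every cyclic class has Perron root 1. In \cite{FN78} and \cite{VD15} the classes are single types arranged in a chain.

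A power series $f$ is said to satisfy \textbf{Hypothesis A} if it is algebraic, has nonnegative coefficients and a finite radius of convergence $\rho$, and has no singular point on the circle $|z|=\rho$ other than $\rho$. The last requirement is the usual aperiodicity assumption. Near $\rho$ we have
\begin{equation}
f(z)=\sum_{j\geq j_0}c_j(1-z/\rho)^{j/d},  \label{Puiseux}
\end{equation}
where $d$ is taken as small as possible.

Complex conjugation acts on the compact Riemann surface $X$ of $f$, and its fixed points form finitely many disjoint circles. One of them contains the \emph{first branch} $(z,f(z))$, $0<z<\rho$. If $f(\rho)<\infty$, we follow this circle beyond the point over $\rho$, up to the first point at which $z=0$, $z=\infty$ or $f=\infty$. The open arc so obtained is the \emph{second branch}, and $\tilde f$ denotes the value of $f$ on it. For even $d$ this means that we change the sign of $(1-z/\rho)^{1/d}$ in (\ref{Puiseux}) and continue through real values. The coordinate $z$ need not be monotone along the second branch.

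The total progenies of strongly critical processes are described as follows.

\begin{theorem}
\label{T_crit}Let $f$ satisfy Hypothesis A with $\rho=1$, $f(0)=0$ and $f(1)=1$. Then $f$ is the generating function of the total progeny of a strongly critical process with bounded offspring numbers if and only if

(i) $d=2^k$ for some $k\geq1$, and $c_1\neq0$;

(ii) $0<z<1$ and $\tilde f>f(z)$ on the second branch, and $z=0$ at its end.
\end{theorem}

Thus nothing is required of the remaining singularities of $f$. For instance, let $g$ be any algebraic function holomorphic in the closed unit disc. If $1-\sqrt{1-z}+g(z)$ generates a distribution on $\{1,2,\dots\}$, then this distribution is the total progeny of a strongly critical process.

The next two theorems impose no restriction on the structure of the system.

\begin{theorem}
\label{T_pole}Let $f$ satisfy Hypothesis A and $f(\rho)=\infty$. Then $f\in\mathcal{P}$ if and only if $d$ is a power of two (possibly $d=1$).
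\end{theorem}

In this case, therefore, the necessary condition of Banderier and Drmota is sufficient.

\begin{theorem}
\label{T_finite}Let $f$ satisfy Hypothesis A and $f(\rho)<\infty$.

1) If $f\in\mathcal{P}$, then (i) holds, $z\leq\rho$ on the second branch, and $\tilde f>f(z)$ at all its points with $z<\rho$.

2) If (i) holds, $z<\rho$ on the second branch and at its end, and $\tilde f>f(z)$ on the second branch, then $f\in\mathcal{P}$.
\end{theorem}

The condition on the second branch cannot be seen from the asymptotics of the coefficients. Let $C(z)=\sum C_nz^n$ be the generating function of the Catalan numbers and let $f=5C-C^2$. Its coefficients $5C_n-C_{n+1}$ are positive and equivalent to $C_n$. However,
\[
\tilde f-f=(\tilde C-C)(5-1/z)<0\quad\text{for }0<z<1/5 .
\]
Hence the distribution $\mathbf{P}(W=n+1)=(5C_n-C_{n+1})/(6\cdot4^n)$, $n\geq0$, is not the total progeny of any process with finitely many types and bounded offspring numbers. Likewise, no unambiguous context-free language has $5C_n-C_{n+1}$ words of length $n$ for every $n$.

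Theorem \ref{T_finite} leaves one configuration undecided: the second branch, or its end, touches $z=\rho$ without passing beyond it. This can happen only if another branch of $f$ is singular exactly at $\rho$. For all other $f$ the theorem is a criterion.

The coefficients of a series in $\mathcal{P}$ are the total weights of simply generated trees with finitely many colours and bounded degrees, so the theorems also describe the counting sequences of such trees. The necessary conditions apply, in particular, to integer weights. Our constructions use real weights, and we do not prove that an integer series can be realized with integer weights.

\section{Preliminary arguments}

The class $\mathcal{P}$ is invariant under the change $z\mapsto\rho z$, so in all proofs $\rho=1$. Variables of a system that vanish identically are always deleted. We write $i\to j$ if $y_j$ occurs in $P_i$, and we say that $y_i$ \emph{leads} to $y_j$ if there is a path from $i$ to $j$. In that case $y_i$ converges at a positive point only if $y_j$ does. A system is \emph{reduced} if $y_1$ leads to all the other variables. The set $\mathcal{S}=\mathbb{R}_+[z,\mathbf{y}]$ is called the semiring of the system. An \emph{extension} of a system is obtained by adding new variables together with their equations. Put
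\[
Tg=(g-g(0))/z .
\]

We use the following result from \cite{BD15}.

\begin{theorem}
\label{T_BD}Let $g\in\mathcal{P}$ have a finite radius of convergence $r$. Then, for some $k\geq0$, the function $g$ has near $r$ a convergent Laurent expansion with finite principal part in $t=(1-z/r)^{1/2^k}$. If $g(r)<\infty$, then $k\geq1$ can be chosen so that the coefficient of $t$ is nonzero.
\end{theorem}

The separation of signs in the next lemma is a classical device (see \cite{SS78}).

\begin{lemma}
\label{L_closure}Let $\mathcal{S}$ be the semiring of a positive system.

1) $T\mathcal{S}\subset\mathcal{S}$. A series with nonnegative coefficients that belongs to $\mathcal{S}+\mathbb{R}[z]$ belongs to $\mathcal{S}$.

2) Let $v_+,v_-\in\mathcal{S}$ vanish at zero and let $G\in\mathcal{P}$. Then both series
\[
G(v_++v_-)\pm G(v_+-v_-)
\]
belong to the semiring of an extension. Fix polynomial expressions for $Tv_+$ and $Tv_-$. Each new variable leads to all the variables of one of these expressions that is nonzero.
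\end{lemma}

\textbf{Proof}. 1) Every nonconstant monomial contains a factor $z$ or $y_i=zP_i$, which gives the first claim. If $g\in\mathcal{S}+\mathbb{R}[z]$, then $T^ng\in\mathcal{S}$ for large $n$, and $g$ is the sum of $z^nT^ng$ and its first $n$ terms.

2) Let $G$ come from the system $\mathbf{Y}=v\mathbf{P}(v,\mathbf{Y})$. Substitute $v=v_+\pm v_-$ and $\mathbf{Y}=\mathbf{Y}_+\pm\mathbf{Y}_-$, and separate the terms of even and odd degree in $(v_-,\mathbf{Y}_-)$. We get equations for $\mathbf{Y}_+$ and $\mathbf{Y}_-$ with nonnegative coefficients, in which every monomial has a factor $v_\pm=zTv_\pm$. They form the required extension. The two series in question are twice the even and twice the odd part of the expression for $G$. The proof is complete.

Taking $v_-=0$ we see that $G(v_+)\in\mathcal{P}$; in particular, $1/(1-v_+)\in\mathcal{P}$.

Now let $f\in\mathcal{P}$, $f(0)=0$, $f(1)=1$. Add to the system the variables $y_1=f=zTf$ and $z=z\cdot1$, and delete the variables to which $f$ does not lead. The system takes the form $y_i=zP_i(\mathbf{y})$ with $0<y_i(1)<\infty$. The polynomials
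\begin{equation}
h^{(i)}(\mathbf{s})=P_i(y_1(1)s_1,\dots,y_N(1)s_N)/y_i(1)  \label{Process}
\end{equation}
are offspring generating functions, and $y_i(z)/y_i(1)=\mathbf{E}_i[z^W]$. So $f$ is the generating function of a total progeny.

The following lemma shows that an algebraic function without singularities in a disc is a polynomial up to a remainder that a geometric series can absorb.

\begin{lemma}
\label{L_disc}Let $g(v)$ be an algebraic series with real coefficients, holomorphic in a neighbourhood of the disc $|v|\leq1$. For every $\varepsilon>0$ there is a real polynomial $\pi$ such that both series $\varepsilon/(1-v)\pm(g-\pi)$ belong to $\mathcal{P}$.
\end{lemma}

\textbf{Proof}. We first show that $g=\alpha-\beta$, where $\alpha,\beta\in\mathcal{P}$ are finite at $v=1$. Write $\|\cdot\|$ for the sum of the moduli of the coefficients.

Let $G(v,y)$ be the minimal polynomial of $g$, and put $J(v)=G_y(v,g(v))\not\equiv0$. Fix $r>1$ such that $g$ is holomorphic near the disc $|v|\leq r$. Let $\Delta$ be the monic real polynomial whose zeros, with multiplicities, are the zeros of $J$ in this disc. Choose real polynomials $g_n$ such that $(g-g_n)/(v\Delta)^2$ is holomorphic in the disc and tends to zero uniformly there. Then
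\[
G(v,g_n)=(v\Delta)^2e_n,\qquad G_y(v,g_n)=\Delta J_n,
\]
where $e_n$ and $J_n$ are polynomials, $\|e_n\|\to0$, $\|J_n-J/\Delta\|\to0$ and $J_n(0)=(J/\Delta)(0)$. Put $g=g_n+v\Delta y$. Taylor's formula, divided by $v\Delta^2$, gives
\[
0=ve_n+J_ny+vy^2R_n(v,y),
\]
where the polynomials $R_n$ have bounded degree in $y$ and bounded norms.

The function $J/\Delta$ has no zeros in the disc. Hence there is a real polynomial $I$ such that $1-IJ/\Delta$ vanishes at zero and has norm less than $1/4$. Multiplying the equation by $I$ and subtracting it from $y=y$, we obtain
\[
y=v\sum_ja_j(v)y^j,
\]
where $\|a_0\|\to0$, $\|a_1\|\leq1/2$ for large $n$, and the other norms are bounded. So $\sum_j\|a_j\|\eta^j\leq\eta$ for a small $\eta>0$ and large $n$. Replace all coefficients of the $a_j$ by their moduli. The solution $Y$ of the resulting equation satisfies $Y(1)\leq\eta$. Separating signs, we get a positive system for two series $y_\pm$ with $y=y_+-y_-$ and $Y=y_++y_-$. This gives the representation $g=\alpha-\beta$.

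Next we show that, if $\alpha\in\mathcal{P}$ and $\alpha(1)<\infty$, then
\begin{equation}
\frac{\alpha(1)}{1-v}-\alpha(v)\in\mathcal{P}.  \label{Absorb}
\end{equation}
We may assume that $\alpha-\alpha(0)=y_1$ in a reduced system. The series $\sigma_i=(y_i(1)-y_i(v))/(1-v)$ satisfy
\[
\sigma_i=y_i(1)+v\,\frac{P_i(1,\mathbf{y}(1))-P_i(v,\mathbf{y}(v))}{1-v}.
\]
Changing the factors of each monomial one at a time, we see that the fraction is a polynomial in $v$, $\mathbf{y}(v)$ and the $\sigma_j$ with nonnegative coefficients. Hence $\sigma_i\in\mathcal{P}$. The series in (\ref{Absorb}) equals $\sigma_1+v\alpha/(1-v)$, so (\ref{Absorb}) follows.

Finally, remove from $\alpha$ and $\beta$ so many initial terms that the remainders are at most $\varepsilon$ at $v=1$. The remainders belong to $\mathcal{P}$ by Lemma \ref{L_closure}. Applying (\ref{Absorb}) to them completes the proof.

We also need a standard consequence of the Hahn--Banach and Krein--Milman theorems (see \cite{EHS80} and \cite{BSS12}). The way we use it, through multiplicativity of extreme states, follows \cite{BSS12}.

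\begin{lemma}
\label{L_state}Let $\mathcal{C}$ be a convex cone in a real vector space $V$. Let $E\in\mathcal{C}$ be such that for every $g\in V$ there is $\lambda>0$ with $\lambda E-g\in\mathcal{C}$. Call a linear functional $L$ a state if $L\geq0$ on $\mathcal{C}$ and $L(E)=1$. If $L(g)>0$ for every extreme point $L$ of the set of states, then $g\in\mathcal{C}$.
\end{lemma}

\section{Proof of the necessity}

The assertions about $d$ and $c_1$ in Theorems \ref{T_crit}--\ref{T_finite} follow from Theorem \ref{T_BD}. It remains to study the second branch.

Let $f\in\mathcal{P}$ and $f(1)<\infty$. Subtracting $f(0)$, we may assume that $f=y_1$ in a reduced system. Then $\mathbf{y}(z)$ is finite and positive for $0<z\leq1$. We use three observations.

(a) If $z>0$ and a vector $\tilde{\mathbf{y}}\geq\mathbf{0}$ solves (\ref{System}), then $z\leq1$ and $\tilde{\mathbf{y}}\geq\mathbf{y}(z)$. Indeed, the iterations started at $\mathbf{0}$ increase to $\mathbf{y}(z)$ and stay below $\tilde{\mathbf{y}}$.

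(b) If, moreover, $\tilde{\mathbf{y}}\neq\mathbf{y}(z)$, then $\tilde y_1>y_1(z)$. If $z$ is bounded away from zero and $y_i$ leads to $y_j$, then $\tilde y_i\geq C\tilde y_j$ with a constant $C>0$. Both claims follow by going along a path of the graph.

(c) For $0<z<1$ the Jacobian matrix $\mathbf{J}$ of the right-hand side of (\ref{System}) at $\mathbf{y}(z)$ has spectral radius less than 1, because differentiation gives $\mathbf{J}\mathbf{y}'(z)<\mathbf{y}'(z)$. So the system has no other solutions near a point $(z,\mathbf{y}(z))$.

Let $Y$ be the compact Riemann surface of the field $\mathbb{C}(z,\mathbf{y})$. One of its real circles contains the arc $(z,\mathbf{y}(z))$, $0<z<1$. Follow this circle beyond the point over $z=1$, up to the first point at which $z\in\{0,\infty\}$ or some $y_i$ has a pole. Such a point exists, since $z$ takes negative values on the circle. Denote the open arc so obtained by $\Gamma$, and the values of the variables on it by $\tilde{\mathbf{y}}$.

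By (a), no coordinate of $\tilde{\mathbf{y}}$ can be the first to vanish. Hence $z\leq1$ and $\tilde{\mathbf{y}}\geq\mathbf{y}(z)$ on $\Gamma$. By (c), a point of $Y$ with $0<z<1$ and $\tilde{\mathbf{y}}=\mathbf{y}(z)$ lies on the initial arc, and so not on $\Gamma$. Now (b) shows that $\tilde y_1>f(z)$ at all points of $\Gamma$ with $z<1$, and that at the end of $\Gamma$ either $z=0$ or $\tilde y_1=\infty$.

Consider the projection of $\Gamma$ to $X$. It is a path in a real circle of $X$ that starts at the point over $z=1$, never enters the first branch, and ends where $z=0$ or $f=\infty$. Therefore it covers the second branch. This proves part 1) of Theorem \ref{T_finite}.

Now let the system come from a strongly critical process, so that $\mathbf{y}(1)=\mathbf{1}$. To obtain (ii) it suffices to show that $\tilde{\mathbf{y}}$ is bounded when $z$ is bounded away from zero, and that $z<1$ on $\Gamma$.

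A cyclic class has Perron root 1 and dies out. Hence one of its equations contains a monomial with two factors from the class. By (b), $\tilde y_i\geq C\tilde y_i^2$ for the corresponding variable, so all variables of the class are bounded. The variables outside cyclic classes are polynomials in $z$ and the variables to which they lead. This proves boundedness.

The only nonnegative solution at $z=1$ is $\mathbf{1}$. To see this, go through the classes from the lowest one upwards. Suppose that all variables below a cyclic class equal 1, and put $\mathbf{e}=\tilde{\mathbf{y}}-\mathbf{1}\geq\mathbf{0}$ on the class. If $\mathbf{e}\neq\mathbf{0}$, then $\mathbf{e}>\mathbf{0}$. Multiplying the equations by the left Perron vector $\nu$ of the class and using the quadratic monomial, we get the contradiction $\nu\cdot\mathbf{e}>\nu\cdot\mathbf{e}$.

Suppose that $z=1$ somewhere on $\Gamma$, and let $\Gamma_0$ be the part of $\Gamma$ before the first such point. Then $(z,\tilde{\mathbf{y}})\to(1,\mathbf{1})$ at both ends of $\Gamma_0$. Call a variable \emph{inner} if some cyclic class not containing it leads to it.

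Let $\tau=(1-z)^{1/2^k}$, $k\geq1$, be the local parameter of $Y$ at the beginning of $\Gamma$, and let $a_i$ be the coefficient of $\tau$ in $y_i$. By Theorem \ref{T_BD}, either $a_i<0$ or $y_i$ is an even function of $\tau$. We have $\mathbf{a}=\mathbf{M}\mathbf{a}$, where $\mathbf{M}$ is the mean matrix of the process. Multiplying the equations of a cyclic class by $\nu$, we find that $a_j=0$ for all types $j$ outside the class that are born to it. Consequently $a_j=0$ for all inner variables. Being even in $\tau$, they equal $y_j(z)$ at the beginning of $\Gamma_0$, and by analytic continuation on the whole of $\Gamma_0$.

Take a cyclic class whose variables are not inner. On $\Gamma_0$ its equations involve only its own variables and known functions of $z$. By (c), its variables coincide with the $y_i(z)$ either everywhere on $\Gamma_0$ or nowhere. For $z$ close to 1 these equations have at most two solutions near $\mathbf{1}$. Indeed, the Perron root is simple, so the implicit function theorem reduces them to one scalar equation, which is strictly convex owing to the quadratic monomial. One of the solutions consists of the $y_i(z)$.

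It follows that, for $z$ close to 1, the vector $\tilde{\mathbf{y}}$ is the same near both ends of $\Gamma_0$. This is impossible, since $\Gamma_0$ is a simple arc and $(z,\mathbf{y})$ separates all but finitely many points of $Y$. The necessity in Theorem \ref{T_crit} is established.

\section{Auxiliary lemmas}

To prove sufficiency we construct an explicit positive system along whose second branch $z$ moves exactly as it does for $f$. The series $f$ then becomes a function of one variable $p$ of this system. We treat first the functions that are rational in $p$, and then the algebraic ones.

\subsection{Model systems}

Throughout this section
\[
x=p(1-p),\qquad\Omega=\{p\in\mathbb{C}:|p|\leq|1-p|,\ |x|\leq1/4\}.
\]
Note that $|p|\leq1/2$ on $\Omega$. Let $c>0$, and let $\delta$ be a nonnegative combination of monomials $x^ip^j$ with $j\geq1$ and $i+j\geq2$. We call the polynomial
\[
\Phi(p)=(x-\delta)/c
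\]
a \emph{model} if, for some $p_0\in(0,1/2]$:

(M1) $\Phi(p_0)=1$, $\Phi''(p_0)<0$, the point $p_0$ is the only zero of $\Phi'$ in $\Omega$, and $\Phi(p)<\Phi(1/2)$ for $1/2<p\leq1$;

(M2) if $p\in\Omega$ and $\Phi(p)\in[0,1]$, then $p\in[0,1/2]$.

The simplest model is $\Phi=4x$, with $p_0=1/2$.

For a smooth function $\psi$ on $[0,1]$, the Bernstein polynomials
\[
B_n\psi=\sum_{j=0}^n\psi(j/n)\binom njp^j(1-p)^{n-j}
\]
converge to $\psi$ with all derivatives \cite{Lo53}. If $\psi\geq0$ vanishes on $[0,1/2]$, then $B_n\psi$ is a nonnegative combination of the monomials $x^{n-j}p^{2j-n}$, $j>n/2$. Positive expansions of this kind were used for finite automata by Mossel and Peres \cite{MP05}.

\begin{lemma}
\label{L_model}Let $w(s)$ be real analytic on $[0,1]$, with $w(0)=1$, $w'(0)=0$, $w''(0)<0$ and $w(s)<1$ for $s>0$. Then there exist a model $\Phi$ with $\delta\neq0$, a point $p_1\in(1/2,1)$ and an increasing analytic diffeomorphism $\sigma:[p_0,p_1]\to[0,1]$ such that $\Phi=w\circ\sigma$ on $[p_0,p_1]$.
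\end{lemma}

\textbf{Proof}. Let $s_1<\dots<s_r=1$ be the critical points of $w$ in $(0,1)$ together with the point 1. Let $e_j$ be the order of the zero of $w-w(s_j)$ at $s_j$. Take $p_1\in(1/2,1)$ with $4p_1(1-p_1)>\max_jw(s_j)$.

Running through the initial decreasing piece of $w$ fast enough, we obtain a smooth diffeomorphism $\sigma_0:[1/2,p_1]\to[0,1]$ and a smooth function $\Phi_0$ on $[0,1]$ with the following properties: $\Phi_0=w\circ\sigma_0$ on $[1/2,p_1]$; $\Phi_0=4x$ on $[0,1/2+\eta]$ for some $\eta>0$; and $\Phi_0\leq4x$ on $[0,1]$, with strict inequality at the points $a_j=\sigma_0^{-1}(s_j)$.

Put $\psi=x-\Phi_0/4\geq0$. Choose smooth functions $\chi_i$ supported in $\{\psi>0\}$ such that the vectors $(\chi_i^{(l)}(a_j))_{j\leq r,\,l<e_j}$ form a basis. We seek $\delta=B_n(\psi+\sum\lambda_i\chi_i)$ with
\begin{equation}
(x-\delta)^{(l)}(a_j)=c\,\Phi_0^{(l)}(a_j),\qquad j\leq r,\ l<e_j.  \label{Jets}
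\end{equation}
Let $c$ lie in a small closed interval around $1/4$. For large $n$ these linear equations have a unique solution, which is continuous in $c$ and satisfies $\lambda_i=O(|c-1/4|)+o(1)$. Hence $\psi+\sum\lambda_i\chi_i\geq0$, and $\delta\neq0$ has the required form.

If $|x|\leq(1+\eta')/4$ and $|p|\leq(1+\eta')/2$, then
\[
|\delta|\leq C(1+\eta')^n\sum_{j>(1/2+\eta)n}\binom nj2^{-n},
\]
which tends to zero for small $\eta'>0$. So $\delta\to0$ in a neighbourhood of $\Omega$, uniformly in $c$. By the intermediate value theorem we can choose $c=c(n)\to1/4$ with $\max_{[0,1/2]}(x-\delta)=c$. Then $\Phi\to\Phi_0$ on $[0,1]$ with all derivatives, and $\Phi\to4x$ uniformly near $\Omega$.

By Hurwitz's theorem $\Phi'$ has one zero $p_0$ near $\Omega$. It is real, it tends to $1/2$, and $p_0\leq1/2$ because $\delta'(1/2)>0$. Since $\Phi_0\leq4x$, condition (M1) holds for large $n$.

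The points of $\Omega$ with $\Phi\in[0,1]$ approach $[0,1/2]$ as $n\to\infty$. Near a point of $[0,1/2)$ the polynomial $\Phi$ is injective and commutes with conjugation. Near $1/2$ we have $\Phi=1-t^2$, where $t$ has the same two properties. So these points are real, and (M2) follows.

In view of (\ref{Jets}), $\Phi'$ has a zero of order exactly $e_j-1$ at $a_j$ and no other zeros in $(p_0,p_1]$. Thus $\Phi$ and $w$ have the same sequence of critical and end values, with the same orders. Matching their intervals of monotonicity defines $\sigma$. Extracting roots of order $e_j$ near $a_j$, and square roots near $p_0$, shows that $\sigma$ is analytic with positive derivative. The proof is complete.

Fix a model and an integer $k\geq1$. Put $d=2^k$ and
\[
u_i=1-(1-z)^{1/2^i},\qquad w=u_{k-1}.
\]
Let $p=p(z)$ be the series with $p(0)=0$ and $\Phi(p)=w$. Then $u_0=z$ and
\begin{equation}
u_i=\tfrac12(u_{i-1}+u_i^2)\quad(1\leq i<k),\qquad x=cw+\delta,\qquad p=x+p^2.  \label{Model}
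\end{equation}
Hence $p$ and $x$ have nonnegative coefficients, both as series in $w$ and as series in $z$, and $[z^n]p>0$ for $n\geq1$. Also
\[
z=\zeta(p),\qquad\text{where }\zeta=1-(1-\Phi)^{d/2}.
\]

By (M1) and Pringsheim's theorem the series converge at $z=1$, and $p(1)=p_0$. So $p$ maps the closed unit disc homeomorphically onto a set $D\subset\Omega\cap\{|p|\leq p_0\}$. Since $\zeta'\neq0$ on $D\setminus\{p_0\}$, the function $p(z)$ is holomorphic at all points of this disc except $z=1$. Near that point $t=(1-z)^{1/d}=\sqrt{1-\Phi(p)}$ is a holomorphic coordinate in the $p$-plane, with $dt/dp<0$ at $p_0$.

Fix also an integer $m\geq0$ and a point $p_1\in[1/2,1]$, and put $q=1-p/p_1$. We take $p_1=1$ if $m=0$, and we allow $p_1=1/2$ only if $p_0=1/2$.

For each variable $y$ of (\ref{Model}) write $y=z([z]y+\hat y)$. After the linear terms are substituted from the preceding equations, (\ref{Model}) becomes a positive system for $\hat u_1,\dots,\hat u_{k-1},\hat x,\hat p$. Add the variable $Q=1/q-1$ with the equation $Q=(p/p_1)(1+Q)$. We call the result the \emph{model system} and denote its semiring by $\mathcal{S}_0$. Each $\hat u_i$ leads only to itself and to the $\hat u_j$ with $j<i$. The variable $Q$ leads to $\hat p$, and so does $\hat x$ if $\delta\neq0$.

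If $a\in(p_0,1]$ and $\Phi(a)\geq0$, let $a^-$ be the point of $[0,p_0)$ with $\Phi(a^-)=\Phi(a)$. Let $h$ be real analytic on $[0,p_1]$. We call the function $g=q^{-m}h$ \emph{admissible} if the following two conditions hold:

1) if $m\geq1$, then $h(p_1)>0$;

2) if $p_0<p_1$, then $g'(p_0)>0$, and $g(a)>g(a^-)$ for all $a\in(p_0,p_1]$ with $\Phi(a)\geq0$. Here $g(p_1)=+\infty$ for $m\geq1$.

Admissibility is preserved by perturbations of $h$ that are small in $C^1[0,p_1]$. Near $p_0$ this follows from $g'(p_0)>0$, near a pole from $h(p_1)>0$, and elsewhere from compactness.

Put $\omega_n=(n+1)^{m/d-1}$ if $p_1=p_0$, and $\omega_n=(n+1)^{-1-1/d}$ otherwise. The transfer theorems of Flajolet and Odlyzko \cite{FO90} give, for any neighbourhood $U$ of $D$ and all $h$ holomorphic in $U$,
\begin{equation}
|[z^n]\,g(p(z))|\leq C(U)\,\omega_n\sup_U|h|.  \label{Transfer}
\end{equation}
If $g$ is admissible, they also give
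\begin{equation}
[z^n]\,g(p(z))\sim C\omega_n,\qquad C>0.  \label{Equiv}
\end{equation}
From now on we identify a function $g(p)$ with the series $g(p(z))$.

\subsection{The case of rational functions}

Let $\mathcal{K}$ be the set of nonnegative combinations of the monomials
\[
w^ix^jp^rq^{-s},\qquad i,j,r\geq0,\quad0\leq s\leq m,
\]
regarded as rational functions of $p$, with $w=\Phi(p)$. Clearly, $\mathcal{K}\subset\mathcal{S}_0$.

\begin{lemma}
\label{L_cone}If $h$ is a polynomial and $g=q^{-m}h$ is admissible, then $g\in\mathcal{K}+\mathbb{R}[w]$.
\end{lemma}

\textbf{Proof}. We apply Lemma \ref{L_state} with $V=q^{-m}\mathbb{R}[p]$, $\mathcal{C}=\mathcal{K}+\mathbb{R}[w]$ and $E=pq^{-m}$.

We have $x=cw+\delta$ and $q^{-s}=1+(p/p_1)(q^{-1}+\dots+q^{-s})$. Hence, modulo $\mathbb{R}[w]$, every element of $\mathcal{K}$ is a nonnegative combination of monomials with $r\geq1$. Further,
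\[
(1-p)p=x,\qquad(1-x)p=x+p^3,\qquad(1-cw)p=x+p^3+\delta p.
\]
These identities allow us to remove the factors $p$, $x$ and $cw$ from such a monomial one at a time, and $E-pq^{-s}\in\mathcal{K}$. So $E$ has the property required in Lemma \ref{L_state}.

The third identity also shows that multiplication by $1-cw$ preserves $\mathcal{C}$, as does multiplication by $cw$. Let $L$ be an extreme state. It vanishes on $\mathbb{R}[w]$. It is the sum of the functionals $L(cw\,\cdot)$ and $L((1-cw)\,\cdot)$, both nonnegative on $\mathcal{C}$. By extremality,
\[
L(w\,\cdot)=\xi L\quad\text{for some }\xi\geq0.
\]
Thus the functional $L_0(\varphi)=L(q^{-m}\varphi)$ on $\mathbb{R}[p]$ vanishes on the multiples of $\Phi-\xi$. It is therefore a combination of the values and derivatives of $\varphi$ at the complex roots of $\Phi-\xi$, of orders less than their multiplicities. Let $\Sigma\neq\emptyset$ be the set of roots that actually occur. The functional $L_0$ is nonnegative on all monomials $x^jp^r$ and, if $m\geq1$, on all $qx^jp^r$. Besides, $L_0(q^m)=0$.

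We claim that $\Sigma\subset[0,1]$. Assume that $\Sigma\not\subset\{0,1\}$, and take $\mu=p^A(1-p)^B$ with integers $A>B>0$. Excluding finitely many ratios $A/B$, we may assume that $\mu'\neq0$ on $\Sigma\setminus\{0,1\}$, and that the maximum of $|\mu|$ on $\Sigma$ is attained only at a point $a$ and its conjugate. If $e$ is the order of $L_0$ at $a$, then
\[
L_0(\mu^n\varphi)=n^e\left(\mathrm{Re}\,(\kappa\,\mu(a)^n\varphi(a))+o(|\mu(a)|^n)\right),\qquad n\to\infty,
\]
where $\kappa\neq0$ does not depend on $\varphi$. Passing to a subsequence, we find $\kappa_1\neq0$, real if $a$ is real, such that $\mathrm{Re}\,(\kappa_1\varphi(a))\geq0$ for all $\varphi=x^jp^r$. The powers of $p$ show that $a>0$, and then $\varphi=x$ shows that $a<1$.

Comparing $\max_\Sigma|\mu|$ with $\max_{[0,1]}\mu$ and using continuity in $A/B$, we get
\[
|b|^\theta|1-b|^{1-\theta}\leq\theta^\theta(1-\theta)^{1-\theta},\qquad b\in\Sigma,\quad1/2\leq\theta\leq1.
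\]
If $|b|>|1-b|$, the choice $\theta=|b|/(|b|+|1-b|)$ gives $|b|+|1-b|\leq1$, that is, $b\in[1/2,1]$. Otherwise $\theta=1/2$ gives $b\in\Omega$. Since $\xi=\Phi(a)\leq1$, the claim follows from (M2).

Now $L_0$ extends to smooth functions on $[0,1]$. Let $\psi\geq0$ vanish on $[0,1/2]$. Approximation by $B_n\psi$ gives $L_0(\psi)\geq0$ and, for $m\geq1$, also $L_0(q\psi)\geq0$. Hence the part of $L_0$ in $(1/2,1]$ is a positive measure, and it is concentrated on $(1/2,p_1]$.

Let $\xi<1$. By (M1), the polynomial $\Phi-\xi$ has one simple root $a^-$ in $[0,p_0)$. Its other roots in $[0,1]$ either all lie in $(1/2,1]$ or reduce to one simple root in $(p_0,1/2]$. In the latter case the coefficient of this root is nonnegative, because $L_0(p^n)\geq0$ for all $n$. The coefficient of $a^-$ is determined by $L_0(q^m)=0$. We obtain
\[
L(g)=\sum_{a\in\Sigma\cap(p_0,p_1]}c_a\left(h(a)-q(a)^mg(a^-)\right),\qquad c_a>0.
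\]
The sum is nonempty since $L\neq0$, and it is positive by admissibility.

Let $\xi=1$. Then $L_0(\varphi)=\alpha\varphi(p_0)+\beta\varphi'(p_0)$, and $L_0(p^n)\geq0$ gives $\beta\geq0$. If $p_0<p_1$, the equality $L(1)=0$ shows that $L(g)$ is a positive multiple of $g'(p_0)$. If $p_0=p_1$, then $m\geq1$ and $L_0(q)\geq0$ forces $\beta=0$, so $L(g)$ is a positive multiple of $h(p_0)$.

In all cases $L(g)>0$, and Lemma \ref{L_state} completes the proof.

For $k\geq2$ we still have to dispose of the polynomial in $w$.

\begin{lemma}
\label{L_rational}Let $h$ be a polynomial. If $g=q^{-m}h$ is admissible and the series $g(p(z))$ has nonnegative coefficients, then $g\in\mathcal{S}_0$.
\end{lemma}

\textbf{Proof}. We show by induction on $k$ that, for every model, every real polynomial $\pi$ and every $\varepsilon>0$,
\begin{equation}
\varepsilon p+\pi(w)\in\mathbb{R}_+[u_0,\dots,u_{k-1},x,p]+\mathbb{R}[z].  \label{Tower}
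\end{equation}
For $k=1$ this is trivial, since $w=z$.

Let $k\geq2$. Iterating the last two equations of (\ref{Model}), we get $p-\pi_n(w)\in\mathbb{R}_+[w,x,p]$, where the polynomials $\pi_n$ have nonnegative coefficients that increase to those of $p$ as a series in $w$. This series has a square root singularity at $w=1$, so $\pi_n'(1)\to\infty$. Also
\[
\pi_n(1+t)-\pi_n(1-t)\geq2t\pi_n'(1),\qquad0\leq t\leq1.
\]
Therefore, for large $n$ the polynomial $G(w)=\varepsilon\pi_n(w)+\pi(w)-w$ satisfies $G'(1)>0$ and $G(1+t)>G(1-t)$ for $0<t\leq1$.

The series $w/2$ is the variable $p$ of the model $4x$ with $k$ replaced by $k-1$, and the last inequalities say that $G$ is admissible for this model with $m=0$. Lemma \ref{L_cone} gives
\[
\varepsilon\pi_n(w)+\pi(w)\in w+\mathbb{R}[u_{k-2}]+\mathbb{R}_+[u_{k-2},w].
\]
The induction hypothesis applies to $w+\mathbb{R}[u_{k-2}]$, and (\ref{Tower}) follows.

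For small $\varepsilon>0$ the function $g-\varepsilon p$ is admissible. By Lemma \ref{L_cone} and (\ref{Tower}), $g\in\mathcal{S}_0+\mathbb{R}[z]$. Part 1) of Lemma \ref{L_closure} finishes the proof.

\subsection{The case of algebraic functions}

Put $K=D\cup[p_0,p_1]$. This is a closed Jordan domain with a segment attached at one point, so its complement is connected.

\begin{lemma}
\label{L_algebraic}Let $m\geq1$ and $p_1<1$. Let $h$ be an algebraic function, holomorphic in a neighbourhood of $K$ and real on $[0,p_1]$. Suppose that $g=q^{-m}h$ is admissible and that all coefficients of $g(p(z))$ are positive. Then $g$ belongs to the semiring of an extension of the model system. If $\delta\neq0$, every new variable leads to $\hat p$.
\end{lemma}

\textbf{Proof}. Let $U$ be a connected neighbourhood of $K$, symmetric about the real axis, in which $h$ is holomorphic. By Hilbert's lemniscate theorem (see \cite{Ra95}) there is a polynomial $\Lambda_0$ with
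\[
\max_K|\Lambda_0|<1<\inf_{\mathbb{C}\setminus U}|\Lambda_0|.
\]
Multiplying it by the polynomial with conjugate coefficients, we may assume that it is real. Put $\Lambda=p\Lambda_0^n$. For large $n$ we have $\{|\Lambda|\leq1\}\subset U$, and $\Lambda$ is as small as we wish in a fixed neighbourhood $U_0$ of $K$.

Choose $p_1<p_2<p_3<1$ with $[0,p_3]\subset U_0$. Fix $n$ so large that $|\Lambda|<1/2$ on $U_0$, $|\Lambda'|<1/2$ on $[0,p_3]$, and the series $p/2\pm\Lambda$ have nonnegative coefficients. The last requirement can be met by (\ref{Transfer}) and (\ref{Equiv}) with $m=0$. Put
\[
\ell=p/2+(p/p_2)^M,\qquad v_\pm=(\ell\pm\Lambda)/2.
\]
For large $M$ we have $|\ell|\leq\ell(p_1)<1$ on $K$, and the polynomials $v_\pm$ are admissible with $m=0$. Indeed, they have positive derivative on $[0,p_3]$, and for $a>p_3$ the term $(a/p_2)^M$ dominates. By Lemma \ref{L_rational}, $v_\pm\in\mathcal{S}_0$. Both series vanish at zero.

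We now expand $h$ in the manner of Jacobi. Let $\sum_{j<\deg\Lambda}p^jh_j(v)$ be the polynomial in $p$ that interpolates $h$ at the roots of $\Lambda(p)=v$. By Hermite's integral formula the $h_j$ are holomorphic near the disc $|v|\leq1$. They are real by symmetry. They are algebraic, being rational expressions in the roots and the values of $h$ at the roots. On $\{|\Lambda|\leq1\}$ we have
\[
h=\sum_jp^jh_j(\Lambda).
\]

Given $\varepsilon>0$, Lemma \ref{L_disc} provides polynomials $\pi_j$ such that
\[
G_j^\pm=\frac{\varepsilon}{1-v}\pm(h_j-\pi_j)\in\mathcal{P}.
\]
By part 2) of Lemma \ref{L_closure}, the series
\[
\frac{\varepsilon}{1-\ell}+(h_j-\pi_j)(\Lambda)=\frac{G_j^+(\ell)+G_j^+(\Lambda)}2+\frac{G_j^-(\ell)-G_j^-(\Lambda)}2
\]
belong to the semiring of an extension. Multiply them by $q^{-m}p^j$ and subtract their sum from $g$. What remains is
\[
g_1=q^{-m}\sum_jp^j\left(\pi_j(\Lambda)-\frac{\varepsilon}{1-\ell}\right).
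\]

Put $g_2=(1-\ell^r)g_1$ with an integer $r\geq1$. Then $q^mg_2$ is a polynomial. The coefficients of $h_j-\pi_j$ are at most $\varepsilon$ in modulus. Hence $q^mg_2\to h$ as $\varepsilon\to0$ and $r\to\infty$, uniformly in a fixed neighbourhood of $K$. So $g_2$ is admissible for small $\varepsilon$ and large $r$.

The coefficients of $g$ are at least $C\omega_n$, by (\ref{Equiv}) and our assumption. In view of (\ref{Transfer}), those of $g_2$ are positive for small $\varepsilon$ and large $r$. By Lemma \ref{L_rational}, $g_2\in\mathcal{S}_0$. Hence $g_1=g_2/(1-\ell^r)$, and with it $g$, belongs to the semiring of an extension.

Each new variable leads to all the variables of an expression for $Tv_+$, $Tv_-$ or $T\ell^r$ in $\mathcal{S}_0$. These three functions of $p$ have nonzero derivative at $p_0$, whereas every polynomial in $z,\hat u_1,\dots,\hat u_{k-1}$ has zero derivative there. So each expression contains $\hat x$, $\hat p$ or $Q$. This gives the last assertion and completes the proof.

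\section{Proof of the main theorems}

Only sufficiency remains to be proved. By Lemma \ref{L_closure} we may replace $f$ by $T^nf$. This does not change the conditions of Theorems \ref{T_pole} and \ref{T_finite}, since $\tilde f-f(z)$ is merely divided by $z^n$. Under these conditions the coefficients of $f$ are eventually positive by \cite{FO90}, so we may assume that all of them are positive.

\textbf{Proof of Theorem \ref{T_pole}}. Doubling $d$ if $d=1$, we have $d=2^k$ with $k\geq1$. Take $\Phi=4x$ and $p_1=p_0=1/2$, so that $q=1-2p=(1-z)^{1/d}$ and $K=D$.

By Hypothesis A, the function $g(p)=f(\zeta(p))$ is holomorphic near $D\setminus\{p_0\}$. By (\ref{Puiseux}) it extends meromorphically to $p_0$. It has a pole there with positive leading coefficient, so it is admissible. Lemma \ref{L_algebraic} gives $f\in\mathcal{P}$.

\textbf{Proof of Theorem \ref{T_finite}, part 2)}. If the second branch ends at $z=0$, then $\tilde f-f(z)$ vanishes there to at most a finite order. Replacing $f$ by $T^nf$ once more, we may assume in all cases that $\tilde f\to+\infty$ at the end.

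Parametrize the closure of the second branch by a regular analytic parameter $s\in[0,1]$. Since $z(s)<1$ for $s>0$, and $t=(1-z)^{1/d}$ is a local coordinate on $X$ at $s=0$, the function
\[
w(s)=1-(1-z(s))^{2/d}
\]
satisfies the conditions of Lemma \ref{L_model}. Take the model $\Phi$, the point $p_1$ and the map $\sigma$ given by this lemma. Then $z(\sigma(p))=\zeta(p)$ on $[p_0,p_1]$.

Define $g(p)=f(\zeta(p))$ near $D\setminus\{p_0\}$ and $g(p)=\tilde f(\sigma(p))$ near $(p_0,p_1]$. Near $p_0$ both definitions agree with the series (\ref{Puiseux}) in the coordinate $t$. Thus $g$ is an algebraic function, meromorphic in a neighbourhood of $K$, whose only pole is $p_1$. Let $m\geq1$ be its order.

We have $c_1<0$, since $f$ is increasing and $c_1\neq0$. Hence $g'(p_0)>0$. The inequality $g(a)>g(a^-)$ is exactly the assumption $\tilde f>f(z)$. So $g$ is admissible, and Lemma \ref{L_algebraic} gives $f\in\mathcal{P}$.

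\textbf{Proof of Theorem \ref{T_crit}}. We return to the original series $f$. The preceding proof yields an extension of a model system, with $\delta\neq0$ and $\zeta(p_1)=0$, whose semiring contains $f$ and $Tf$. In it every variable other than $\hat u_1,\dots,\hat u_{k-1}$ leads to $\hat p$. It may contain subcritical classes, which we now merge with the class of $\hat p$.

As a function of $p$, the series $\hat p$ differs from $p/\zeta(p)$ by a constant. It has a pole at $p_1$, and it is admissible because
\[
\hat p(a)-\hat p(a^-)=(a-a^-)/\zeta(a)>0 .
\]
For large $M$ the function $z^Mf$ is holomorphic near $K$. Hence, for small $\varepsilon>0$, the function
\[
g=\hat p-\varepsilon z^Mf
\]
is admissible. It vanishes at $z=0$, and by (\ref{Transfer}) and (\ref{Equiv}) its other coefficients are positive. So Lemma \ref{L_algebraic} applies to $Tg$. We extend the system accordingly, and again all new variables lead to $\hat p$.

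Fix polynomial expressions for $Tg$ and $Tf$ in the extended system, and replace the equation for $\hat p$ by
\[
\hat p=z\,(Tg+\varepsilon z^MTf).
\]
The old series solve the new positive system, so by uniqueness they are its solution. Add the variables $f=zTf$ and $z=z\cdot1$, reduce the system, and pass to the branching process (\ref{Process}). Its total progeny has generating function $f$.

The types $f$ and $z$ do not belong to cyclic classes. The expression for $Tf$ contains a variable other than the $\hat u_i$, since $c_1\neq0$. All remaining variables other than the $\hat u_i$ lead to $\hat p$, and $\hat p$ now leads to all of them. So they form one cyclic class, and the other cyclic classes are single types $\hat u_i$.

The Perron root of each class is at most 1, since $W<\infty$ a.s. Suppose that it is less than 1 for some class. By the implicit function theorem, the variables of this class are then holomorphic functions of $z$ and of the lower variables near $z=1$. But $\hat u_i$ has the singular exponent $2^{-i}$, while the lower variables are holomorphic in $(1-z)^{2^{-(i-1)}}$. The same applies to $\hat p$, with $k$ in place of $i$. Hence every cyclic class has Perron root 1 and the process is strongly critical. This completes the proof of Theorem \ref{T_crit}.

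\begin{thebibliography}{99}

\bibitem{BD15} Banderier C., Drmota M. Formulae and asymptotics for coefficients of algebraic functions. \emph{Combin. Probab. Comput.} 24 (2015), 1--53.

\bibitem{Be71} Berstel J. Sur les p\^oles et le quotient de Hadamard de s\'eries $\mathbb{N}$-rationnelles. \emph{C. R. Acad. Sci. Paris} 272 (1971), 1079--1081.

\bibitem{BM06} Bousquet-M\'elou M. Rational and algebraic series in combinatorial enumeration. \emph{Proc. ICM 2006}, vol. III, 789--826.

\bibitem{BSS12} Burgdorf S., Scheiderer C., Schweighofer M. Pure states, nonnegative polynomials and sums of squares. \emph{Comment. Math. Helv.} 87 (2012), 113--140.

\bibitem{Dr97} Drmota M. Systems of functional equations. \emph{Random Structures Algorithms} 10 (1997), 103--124.

\bibitem{EHS80} Effros E.G., Handelman D.E., Shen C.-L. Dimension groups and their affine representations. \emph{Amer. J. Math.} 102 (1980), 385--407.

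\bibitem{FO90} Flajolet P., Odlyzko A. Singularity analysis of generating functions. \emph{SIAM J. Discrete Math.} 3 (1990), 216--240.

\bibitem{FN76} Foster J., Ney P. Decomposable critical multi-type branching processes. \emph{Sankhy\=a Ser. A} 38 (1976), 28--37.

\bibitem{FN78} Foster J., Ney P. Limit laws for decomposable critical branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 46 (1978), 13--43.

\bibitem{La93} Lalley S.P. Finite range random walk on free groups and homogeneous trees. \emph{Ann. Probab.} 21 (1993), 2087--2130.

\bibitem{Lo53} Lorentz G.G. \emph{Bernstein Polynomials}. University of Toronto Press, 1953.

\bibitem{MP05} Mossel E., Peres Y. New coins from old: computing with unknown bias. \emph{Combinatorica} 25 (2005), 707--724.

\bibitem{OC90} O'Cinneide C.A. Characterization of phase-type distributions. \emph{Stochastic Models} 6 (1990), 1--57.

\bibitem{Og75} Ogura Y. Asymptotic behavior of multitype Galton--Watson processes. \emph{J. Math. Kyoto Univ.} 15 (1975), 251--302.

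\bibitem{Ra95} Ransford T. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem{SS78} Salomaa A., Soittola M. \emph{Automata-Theoretic Aspects of Formal Power Series}. Springer, 1978.

\bibitem{So76} Soittola M. Positive rational sequences. \emph{Theoret. Comput. Sci.} 2 (1976), 317--322.

\bibitem{VD15} Vatutin V.A., Dyakonova E.E. Decomposable branching processes having a fixed extinction moment. arXiv preprint, 2015.

\bibitem{Wo97} Woods A.R. Coloring rules for finite trees, and probabilities of monadic second order sentences. \emph{Random Structures Algorithms} 10 (1997), 453--485.

\end{thebibliography}

\end{document}
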